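# A short proof of the rigidity of dancing paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski proved that the dancing condition of a path geometry on a surface defines a conformal structure only when the geometry is that of lines in the projective plane. His proof uses twistor theory and computer algebra. We give an elementary proof which writes down the flat coordinates: they are the slopes at which a point is seen from two fixed points.

## 1. Introduction

### Setting

We use the setting of [3]. All manifolds are smooth. A *path geometry* on a surface $U$ is a family of connected curves, the *paths*, with one path through each point in each direction. The paths form a surface $Z$. The incidence set $I=\{(p,z):p\in z\}$ is a closed hypersurface in $U\times Z$ whose two projections are submersions, and $(p,z)\mapsto T_pz$ identifies $I$ with $\mathbb P(TU)$. Distinct paths meet transversally, so an intersection point persists and moves smoothly when the paths are perturbed.

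The paths through $p$ form a curve in $Z$, the *pencil* at $p$, which we identify with the projective line $\mathbb P(T_pU)$. For $p\in z$, let $\tau_z(p)\subset T_zZ$ be the tangent line to this pencil at $z$. It is the direction in which $z$ turns about $p$.

Let $M=(U\times Z)\setminus I$. A *configuration* $(u,l,p,z)$ consists of a pair $(u,z)\in M$, a path $l$ through $u$, and a point $p\in l\cap z$. Its *dancing plane* is
$$T_ul\oplus\tau_z(p)\subset T_{(u,z)}M .$$
A vector satisfies the *dancing condition* [1], [3, Definition 2.2] if it lies in such a plane: the point $u$ moves towards a point about which $z$ is turning. If this condition defines a conformal structure on $M$, then every point of $M$ belongs to a configuration, and the following holds.

> **(H)** For every $(u,z)\in M$ there is a nondegenerate quadratic form $Q_{u,z}$ on $T_{(u,z)}M$ that vanishes on all dancing planes at $(u,z)$.

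The model is $U=\mathbb{RP}^2$ with its lines. Its space of non-incident pairs $([P],[L])$ is $M_0=\mathrm{SL}(3,\mathbb R)/\mathrm{GL}(2,\mathbb R)$. There (H) holds with the $\mathrm{SL}(3,\mathbb R)$-invariant anti-self-dual Einstein metric
$$g=\frac{(P\cdot L)(dP\cdot dL)-(L\cdot dP)(P\cdot dL)}{(P\cdot L)^2}.$$
These facts about the model are known [1, 4]. The appendix verifies them.

**Theorem.** *Assume* (H).

**(a)** *Every point of $U$ has a coordinate neighbourhood in which the paths are the straight lines.*

**(b)** *Let $(u,l,p,z)$ be a configuration. There is a diffeomorphism $\Phi$ from a neighbourhood of $(u,z)$ onto an open subset of $M_0$, acting separately on points and on paths, such that $Q$ is pointwise proportional to $\Phi^*g$. For this it suffices that $Q$ vanish on the dancing planes of the configurations near the given one.*

**(c)** *If any two distinct paths meet in exactly one point, then there is a diffeomorphism $U\to\mathbb{RP}^2$ taking the paths to the lines. It identifies $(M,[Q])$ with $(M_0,[g])$.*

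Parts (a) and (b) give Dunajski's rigidity theorem [3, Theorem 2.3]. That is a local theorem, and its conclusion "$U=\mathbb{RP}^2$" must be read locally, since the great circles on $S^2$ also define a conformal structure. Part (c) gives the conclusion literally, under a natural global assumption.

### Previous work and what is new

The only direct proof of the rigidity theorem that I know is the one in [3]. It has five steps:

1. Penrose's nonlinear graviton theorem [6] gives anti-self-duality.
2. Ward's theorem [7] gives an Einstein metric in the conformal class.
3. This metric is put in the normal form of Dunajski and Mettler [4].
4. A MAPLE computation shows that a projective Cotton tensor vanishes.
5. The classical curvature criterion gives projective flatness.

The closest later work is by Kryński and Makhmali [5]. They study the curves in $I$ parametrised by $M$, which they call Lewy curves, using Cartan connections. Their §4.2 treats the torsion-free case, in which $M$ carries a conformal structure. Their Theorem 4.6 shows that Lewy curves arise as chains only in the flat case.

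The contribution here is the proof. It uses only linear algebra, the inverse function theorem and three terms of a Taylor expansion. It also gives slightly more: no regularity of $Q_{u,z}$ in $(u,z)$ is assumed, and (b) needs only an arbitrarily small piece of the field of cones.

Here is the idea. By (H), the cross-ratio of four points of a path is the same from every viewpoint. Fix points $a,b$, and give a point $p$ the coordinates $x=$ slope of $ap$ at $a$ and $y=$ slope of $bp$ at $b$, where the path $ab$ has slope $\infty$ at both points. Along a path that crosses $ab$, the coordinate $y$ is then a Möbius function of $x$ that fixes $\infty$. So $y=mx+c$.

This reverses a classical fact going back to Steiner and von Staudt: a projectivity between two pencils that fixes their common line is a perspectivity (see [2, Chapter 4]). We borrow the idea, but do not use that result.

## 2. Three lemmas

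Assume (H).

**Lemma 1.** *Let $(u,l_0,p_0,z)$ be a configuration. There is a projective isomorphism $h_{u,z}:\mathbb P(T_uU)\to\mathbb P(T_zZ)$ such that*
$$h_{u,z}(l)=\tau_z(p)\qquad\text{for every configuration }(u,l,p,z).\tag{1}$$
*It determines $Q_{u,z}$ up to a factor. Moreover, the paths through $u$ close to $l_0$ foliate a neighbourhood of $p_0$.*

*Proof.* For $v\in T_uU$ and $w\in T_zZ$ write
$$Q_{u,z}(v,w)=Q_1(v)+B(v,w)+Q_2(w),$$
with $B$ bilinear. Each of the three terms vanishes on every dancing plane. All paths through $u$ near $l_0$ meet $z$, so $Q_1$ vanishes on an open set, and $Q_1=0$. As $Q_{u,z}$ is nondegenerate, so is $B$.

Let $h_{u,z}$ send a line to its $B$-orthogonal. Then (1) holds. It shows that the lines $\tau_z(p)$ cover an open set, so $Q_2=0$. Thus $Q_{u,z}=B$, which $h_{u,z}$ determines up to a factor.

For $l$ through $u$ near $l_0$, let $p(l)$ be the point of $l\cap z$ near $p_0$. Since $\tau_z(p(l))=h_{u,z}(l)$, the map $l\mapsto p(l)$ has nonzero derivative. Now consider the projection $(l,p)\mapsto p$ from the surface $\{(l,p):u,p\in l\}$ to $U$. The image of its differential at $(l_0,p_0)$ contains both $T_{p_0}z$ and $T_{p_0}l_0$, so it is a local diffeomorphism there. ∎

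For $p$ near $p_0$, let $s_u(p)\in\mathbb P(T_uU)$ be the path near $l_0$ that joins $u$ to $p$. The *slope function* $s_u$ is a submersion whose level curves are arcs of paths through $u$. By the inverse function theorem, it is also defined for nearby $u$, and is smooth in $(u,p)$. We regard it as real-valued by choosing an affine coordinate on $\mathbb P(T_uU)$.

**Lemma 2.** *Let $(a,l_a,o,z_0)$ be a configuration. There are coordinates $(x,y)$, with $x=s_a$, identifying a neighbourhood $V$ of $o$ with a disc, such that every path in some open neighbourhood $Z_0$ of $z_0$ misses $a$ and meets $V$ in a chord $y=mx+c$.*

*Proof.* Choose a path $k\ne l_a$ through $a$, so close to $l_a$ that it meets $z_0$ near $o$. Then choose a path $l_b\neq l_a,k$ through $o$, so close to $l_a$ that it meets $k$ at a point $b\notin z_0$ near $a$.

Give $k$ the coordinate $\infty$ in the pencils at both $a$ and $b$, and put $x=s_a$, $y=s_b$ near $o$. The level curves $l_a,l_b$ of these submersions are transversal at $o$. Hence $(x,y)$ are coordinates on a disc $V$ about $o$.

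A path $z$ near $z_0$ meets $V$, misses $a$ and $b$, and crosses $k$ at some point $q$. By (1),
$$h_{a,z}(x(p))=\tau_z(p)=h_{b,z}(y(p))\quad\text{for }p\in z\cap V,$$
$$h_{a,z}(\infty)=\tau_z(q)=h_{b,z}(\infty).$$
So the Möbius map $h_{b,z}^{-1}h_{a,z}$ fixes $\infty$ and takes $x(p)$ to $y(p)$. Therefore $z\cap V$ lies in a chord $y=mx+c$. Being open and closed in that chord, it is the whole chord. ∎

This straightens an open set of paths. The next lemma deals with all the others.

**Lemma 3.** *Let $f$ be smooth on a disc in $\mathbb R^2$, and let $\lambda$ be a chord through a point $p$. Suppose that on every chord near $\lambda$, $f$ is a nonconstant Möbius function of an affine parameter. Then near $p$, $f$ is a quotient of two affine functions.*

*Proof.* Put the origin at a point of $\lambda$ other than $p$, and subtract a constant so that $f(0)=0$. For $v$ in an open cone containing $p$,
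$$f(tv)=\frac{\alpha(v)\,t}{1-\beta(v)\,t},\qquad \alpha(v)\neq0 .$$
Let $f_j$ be the homogeneous term of degree $j$ in the Taylor series of $f$ at $0$. On the cone,
$$f_1=\alpha,\qquad f_2=\alpha\beta,\qquad f_3=\alpha\beta^2 .$$
Hence $f_2^2=f_1f_3$ as polynomials, so the nonzero linear form $f_1$ divides $f_2$. Thus $\beta=f_2/f_1$ is linear, and $f=f_1/(1-\beta)$ near $p$. ∎

## 3. Proof of the theorem

### (a) The paths are straight

Any $o\in U$ belongs to a configuration $(a,l_a,o,z_0)$. Take $V$, $Z_0$ and $(x,y)$ from Lemma 2. We claim:

> $(*)$ If $(u,l,p,z)$ is a configuration with $p\in V$ and $z\in Z_0$, then near $p$ the slope function $s_u$ is a quotient of two affine functions of $(x,y)$.

Indeed, every chord near $z\cap V$ belongs to a path $z'\in Z_0$ that misses $u$: take the path tangent to the chord at a point near $p$. On this chord $x$ is an affine parameter, and (1) gives
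$$s_u=h_{u,z'}^{-1}h_{a,z'}(x).$$
Lemma 3, applied on a small disc about $p$, proves $(*)$. In particular $l$, being a level curve of $s_u$, is straight near $p$.

Every point $p$ near $o$ lies on some $z\in Z_0$, which is straight in $V$. Any other path $l$ through $p$ contains a point $u\notin z$, so it too is straight near $p$. Thus all paths are straight in a neighbourhood of $o$. All lines occur, since there is a path in every direction. ∎

### (b) The conformal structure

Call the given configuration $(a,l_a,o,z_0)$, keep the notation above, and regard $V$ as a subset of $\mathbb R^2\subset\mathbb{RP}^2$.

For $z\in Z_0$, let $\bar z$ be the line containing $z\cap V$. The map $z\mapsto\bar z$ is a local diffeomorphism, because paths and lines are both parametrised by the position and direction in which they cross a transversal.

Choose a small neighbourhood $A$ of $a$ and a small disc $W\subset V$ about $o$. For $u\in A$, the function $s_u$ is defined on $W$, and $(*)$ applies at each point of $W$. As $W$ is connected, $s_u$ is a single quotient of affine functions there. Its level lines therefore pass through one point $\bar u\in\mathbb{RP}^2$, the common zero of the homogenised numerator and denominator. Since $s_a=x$, the point $\bar a$ is the vertical point at infinity, so $\bar a\notin\bar z_0$.

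Fix distinct points $p_1,p_2\in z_0\cap W$. Then $\bar u$ is the intersection of the level lines of $s_u$ through $p_1$ and $p_2$, so it depends smoothly on $u$. Conversely, $u$ is the transversal intersection, near $a$, of the paths leaving $p_1$ and $p_2$ along the lines to $\bar u$. So $u\mapsto\bar u$ has a smooth left inverse. Hence
$$\Phi(u,z)=(\bar u,\bar z)$$
is a diffeomorphism from a neighbourhood of $(a,z_0)$ onto an open subset of $M_0$.

Let $p\in z\cap W$ and $l=s_u(p)$. The points of $l$ near $u$ are sent into the line $\bar up$, and the paths through $p$ near $z$ are sent to lines through $p$. So $d\Phi$ takes the dancing plane of $(u,l,p,z)$ to a dancing plane of $M_0$. Both $Q$ and $\Phi^*g$ therefore vanish on these planes. The proof of Lemma 1, applied to each form, gives two projective maps that agree on an open set and hence coincide. So the forms are proportional.

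Finally, $k$ and $l_b$ in Lemma 2 may be taken arbitrarily close to $l_a$. So every configuration used for (b) may be taken as close as we wish to the given one. ∎

### (c) The global statement

Given $u\ne p$, choose a path $z$ through $p$ that misses $u$. By the proof of Lemma 1, $l\mapsto l\cap z$ is a local diffeomorphism from the circle $\mathbb P(T_uU)$ to the connected curve $z$, so it is onto. Thus any two points lie on exactly one path, and $s_u$ is a submersion on all of $U\setminus\{u\}$.

Take distinct points $a,b$ on a path $k$, and give $k$ the slope $\infty$ at both. Then
$$\varphi=(s_a,s_b):U\setminus k\to\mathbb R^2$$
is a bijective local diffeomorphism. It maps every path other than $k$ onto a line. This is clear for paths through $a$ or $b$, and follows for the others as in Lemma 2. Every line occurs, and two paths meet on $k$ exactly when their lines are parallel. So $\varphi$ extends to a bijection $U\to\mathbb{RP}^2$ taking the paths to the lines.

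For $p\in k$, choose $a',b'\notin k$ such that $a',b',p$ are not on one path. In the charts $(s_{a'},s_{b'})$ near $p$ and $(s_{\varphi(a')},s_{\varphi(b')})$ near $\varphi(p)$, the map $\varphi$ is the product of the projective maps induced by $d\varphi_{a'}$ and $d\varphi_{b'}$. So $\varphi$ is a diffeomorphism.

It identifies $M$ with $M_0$ and preserves dancing planes. By Lemma 1 it identifies $[Q]$ with $[g]$. ∎

## Appendix. The model metric

Normalise $P\cdot L=1$. Tangent vectors to $M_0$ are then pairs $(v,w)$ with $L\cdot v=0=P\cdot w$, and $g(v,w)=v\cdot w$. Here $[v]$ is the point of $L$ towards which $P$ moves, and $[w]$ is the line joining $P$ to the turning point of $L$. So $g=0$ is exactly the dancing condition.

The metric is visibly $\mathrm{SL}(3,\mathbb R)$-invariant. The tangent space has the form $E\oplus E^*$ with $\dim E=2$, and the stabiliser acts on it as $\mathrm{GL}(E)$. The only invariant quadratic forms are the multiples of the pairing $g$. The Ricci tensor is invariant, so $g$ is Einstein.

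The subgroup $\mathrm{SL}(E)$ is one of the two simple factors of $\mathrm{SO}_0(2,2)$. It acts on the corresponding half of the space of Weyl tensors as on binary quartics, and so fixes no nonzero vector there. That half of the Weyl tensor of $g$ therefore vanishes, and $g$ is anti-self-dual for the appropriate orientation.
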